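\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{{\hfill$\Box$}\par\medskip}
\newcommand{\remk}{\medskip\par\noindent{\bf Remark.} }

\begin{document}
\title[Injective representations of quivers with relations]{Injective representations of quivers with relations. A tame-wild dichotomy}
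\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we prove a tame-wild dichotomy for injective representations. For a countable quiver with arbitrary relations, either every injective representation is the envelope of a direct sum of square-free ones, or the classification of the injective representations contains, up to an extension of the base field, the same problem for every countably generated algebra. For quivers of any size with monomial relations we read off from the paths which case occurs, and in the tame case we classify the indecomposable injective representations over any ring.
\end{abstract}
\maketitle

\section{Introduction}

The structure theory of injective modules begins with Matlis \cite{Mat}. Over a noetherian ring they are direct sums of indecomposables, and in the commutative case the indecomposables are indexed by the prime ideals. Path algebras of infinite quivers are seldom noetherian. Nevertheless Enochs, Estrada and Garc\'{\i}a Rozas found an equally simple answer for trees \cite[Theorem 3.2]{EEG}. An indecomposable injective representation of a tree is given by an indecomposable injective module and a vertex, provided that each infinite path from the root is counted as a vertex at infinity. They also asked whether their local test for injectivity extends to quivers with relations.

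Trees were studied further in \cite{EEO} and \cite{Rump}. Infinite paths reappear in the classification of the injective objects among the finitely presented representations of an interval finite quiver \cite{Jiao}. They also give simple modules over Leavitt path algebras \cite{Chen}, and for a finite graph these modules and their twisted versions exhaust the simple modules exactly when no two cycles meet \cite{AR}. These results do not say what the injective representations of a general quiver look like, or whether they can be classified at all.

Our main result, Theorem \ref{main}, is a dichotomy for all algebras of countable dimension over a field $k$, and so for countable quivers with arbitrary relations. It depends on whether there are nonzero finitely generated modules $N_0,N_1,\dots$ such that $N_{j+1}\oplus N_{j+1}$ embeds in $N_j$ for every $j$. If there are none, every injective module is the envelope of a direct sum of square-free modules, and we call the algebra tame. If there are, a single tensor functor carries the injective modules over every countably generated algebra into those over the given one, preserving their decompositions and their isomorphisms up to a fixed extension of $k$. We then call the algebra wild. The words are borrowed from Drozd's theorem on finite dimensional modules \cite{Dro}.

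For quivers with monomial relations, and in particular with no relations, the answer is explicit and there is no restriction on the size of the quiver. The only obstruction is a configuration of paths that we call a ladder, the model being
$$\bullet\rightrightarrows\bullet\rightrightarrows\bullet\rightrightarrows\cdots.$$
Without a ladder, the indecomposable injective representations over any ring come from vertices, infinite paths and cycles (Theorem \ref{list}). With a ladder the quiver is wild, and no extension of the field is needed (Theorem \ref{monomial}). For general relations, tameness is a structural statement and does not provide a list of the indecomposables.

The dichotomy is an algebraic counterpart of Glimm's theorem that a separable $C^*$-algebra is either of type I or has the CAR algebra as a subquotient \cite{Gli} (see \cite{Eph} for graph $C^*$-algebras). From Glimm we take the plan of alternately halving an object and compressing finitely many operators to scalars. Here there is no norm, and the modules may be singular, so the compression has to be exact. We obtain it from operators which form a local version of Martindale's extended centroid \cite{Mar}. The types of injective modules come from \cite{Roos} and \cite{GB}. A precedent for passing from a chain condition to an injective object by a construction in countably many steps is Ziegler's theorem on width and superdecomposable pure-injective modules \cite{Zie}.

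Section \ref{indec} treats quivers without ladders and includes a test for injectivity in the presence of monomial relations. Sections \ref{central} and \ref{dich} are devoted to the dichotomy. In Section \ref{appl} we apply it to domains, group algebras, polynomial rings, regular algebras and pure-injective modules.

\section{Preliminaries}

Throughout, $k$ is a field, $R$ is a ring with identity and $\otimes$ means $\otimes_k$. An algebra $A$ is an associative $k$-algebra with enough idempotents, and its modules are the left modules $M$ with $AM=M$. The representations over $k$ of a quiver with relations are the modules over such an algebra, whose dimension is countable if the quiver is. We write $E(M)$ for the injective envelope of $M$. The following standard fact will be used several times:
\begin{equation}\label{sums}
\parbox{0.82\textwidth}{a nonzero submodule of a direct sum contains a nonzero submodule which embeds in one of the summands.}
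\end{equation}

Let $\Sp_A(M,N)$ be the space of homomorphisms from essential submodules of $M$ into $N$, two of them being identified if they agree on an essential submodule. These are the morphisms of the spectral category of $A$ (see \cite{GO} or \cite[Chapter V]{Ste}). In that category every submodule becomes a direct summand, and $M$ and $N$ are isomorphic if and only if $E(M)\cong E(N)$. The ring $\Sp_A(M,M)$ is the quotient of $\End_A E(M)$ by its Jacobson radical. It is a division ring if and only if $M$ is uniform, that is, if and only if $E(M)$ is indecomposable.

\begin{defn}
A module is {\it square-free} if it has no submodule isomorphic to $N\oplus N$ with $N\neq0$. We say that $A$ is {\it tame} if every nonzero module has a nonzero square-free submodule.
\end{defn}

By Zorn's lemma and (\ref{sums}), $A$ is tame if and only if every injective module is the envelope of a direct sum of square-free modules. This is the condition known as type I. For example, left noetherian algebras are tame.

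Let $F=k\langle X_1,X_2,\dots\rangle$ be the free algebra, and put $X_0=1$. For a commutative $k$-algebra $C$ we write $F_C=F\otimes C$ and $M_C=M\otimes C$.

\begin{defn}\label{wild}
We say that $A$ is {\it wild} if there are a field extension $K$ of $k$, an $(A,F)$-bimodule $P$ which is flat over $F$, and $k$-linear bijections
$$\Sp_A(P\otimes_FM,\,P\otimes_FN)\longrightarrow \Sp_{F_K}(M_K,N_K),$$
for all $F$-modules $M$ and $N$, which preserve composition and identities. If one can take $K=k$, we say that $A$ is {\it strictly wild}.
\end{defn}

The spaces $\Sp$ do not change when modules over a quotient algebra are regarded as modules over the algebra itself. So Definition \ref{wild} concerns the injective modules over all countably generated algebras with identity at once. For the same reason an algebra with a (strictly) wild quotient is (strictly) wild.

\begin{prop}\label{conseq}
Let $A$ be wild and let $M$ and $N$ be uniform $F$-modules. Then:
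\begin{enumerate}
\item[i)] $A$ is not tame.
\item[ii)] $E(P\otimes_FM)\cong E(P\otimes_FN)$ if and only if $E(M)\cong E(N)$.
\item[iii)] If $K=k$ or $k$ is algebraically closed, $E(P\otimes_FM)$ is indecomposable.
\end{enumerate}
\end{prop}
\pf $i)$ A module $L$ has no nonzero square-free submodule if and only if below each nonzero idempotent of $\Sp(L,L)$ there are two nonzero orthogonal equivalent idempotents. The module $F_K$ has this property, since $F_Ku\supseteq F_KX_1u\oplus F_KX_2u$ for $u\ne0$. So $P$ has it, and $P\neq0$.

$ii)$ The first isomorphism holds if and only if $M_K$ and $N_K$ have isomorphic essential submodules. As $F$-modules these are direct sums of copies of $M$ and of $N$. By (\ref{sums}) this happens exactly when $M$ and $N$ have isomorphic nonzero submodules.

$iii)$ We must see that $M_K$ is uniform, and we may suppose $k$ algebraically closed. Let $\Delta$ be the division ring $\Sp_F(M,M)$. Then $\Sp_F(M,M_K)=\Delta\otimes K$. Each nonzero $F_K$-submodule $L$ of $M_K$ gives a right ideal $\Sp_F(M,L)$ of this ring, which is nonzero by (\ref{sums}), and submodules with zero intersection give right ideals with zero intersection. If $D\subseteq K$ is a finitely generated subalgebra, $\Delta\otimes D$ is noetherian. It is also a domain, because by the Nullstellensatz two nonzero elements stay nonzero under some homomorphism $D\to k$. So $\Delta\otimes K$ is an Ore domain, and any two of its nonzero right ideals meet. \fin

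Our notation for a quiver $Q$ follows \cite{EEG}. In particular $qp$ is the path $p$ followed by $q$, and an infinite path has the form $\xi=\cdots a_2a_1$. We write $p\leq q$ if $p$ is an initial part of $q$. Paths are {\it parallel} if they have the same source and the same target. If $p$ and $q$ are incomparable paths with the same source, then so are $rp$ and $r'q$.

Let $I$ be a set of paths of positive length. A representation of $(Q,I)$ over $R$ is a representation of $Q$ on which these paths act as zero, that is, a module over $RQ/(I)$. A finite or infinite path is {\it admissible} if no member of $I$ occurs in it.

\begin{defn}
A {\it ladder} in $(Q,I)$ consists of vertices $v_0,v_1,\dots$, not necessarily distinct, and of two incomparable paths $p_j,q_j$ from $v_j$ to $v_{j+1}$ for each $j$, such that all the products $\ell_j\cdots\ell_1\ell_0$ with $\ell_i\in\{p_i,q_i\}$ are admissible.
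\end{defn}

For $p\leq\xi$ we let $\xi/p$ be the tail of $\xi$ which remains after $p$. Two infinite paths are {\it equivalent} if they have a common tail. We say that $\xi$ is {\it aperiodic} if the tails $\xi/p$ are pairwise distinct. Otherwise $\xi$ is equivalent to $c^\infty=\cdots ccc$, where $c$ is a primitive cycle (not a proper power), unique up to rotation. A {\it tree of paths} is a nonempty set of admissible finite paths with a common source which is closed under taking initial parts.

\section{Indecomposable injective representations}\label{indec}

In this section $A=RQ/(I)$, and an element of a representation $\cX$ means an element of some $\cX(v)$. For such an element $x$ let $T(x)$ be the set of paths $p$ with $px\neq0$. If $x\neq0$ this is a tree of paths. We call $x\neq0$ {\it linear} if $T(x)$ is totally ordered. We call $x\ne0$ {\it separated} if there are no incomparable parallel paths $p,q$ and element $y\neq0$ of $\cX$ with $T(y)\subseteq T(px)\cap T(qx)$.

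\begin{lem}\label{paths}
\begin{enumerate}
\item[i)] Let $y,y_1,\dots,y_m\in\cX(v)$ with $y\neq0$. There is $r\in T(y)$ such that, for each $i$, either $ry_i=0$ or $T(ry)\subseteq T(ry_i)$.
\item[ii)] Let $p\neq q$ be parallel paths ending at $v$, and let $T$ be a tree of paths with source $v$ which is not totally ordered. Then $rp$ and $rq$ are incomparable for some $r\in T$.
\item[iii)] If $(Q,I)$ has no ladder, every nonzero representation has a separated element.
\end{enumerate}
\end{lem}
\pf $i)$ Choose $r\in T(y)$ which kills as many of the $y_i$ as possible.

$ii)$ Otherwise $p$ and $q$ are comparable, say $q=cp$ for a cycle $c$, and $r\leq rc$ for every $r\in T$. Then every $r\in T$ is an initial part of $c^\infty$.

$iii)$ Otherwise we find nonzero elements $x_j$ and incomparable parallel paths $p_j,q_j$ with $T(x_{j+1})\subseteq T(p_jx_j)\cap T(q_jx_j)$. By descending induction on $i$, each product $\ell_j\cdots\ell_i$ lies in $T(x_i)$. So these paths form a ladder. \fin

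Given a tree of paths $T$ and an $R$-module $U$, let $\cM_T(U)=\bigoplus_{p\in T}pU$. Here $pU$ is a copy of $U$ placed at the target of $p$, and an arrow $a$ sends $pu$ to $(ap)u$ if $ap\in T$ and to $0$ otherwise. We write $\cM_v(U)$ when $T$ consists of the trivial path at $v$, and $\cM_\xi(U)$ when $T$ consists of the initial parts of an admissible infinite path $\xi$.

Next let $c$ be a primitive cycle with $c^\infty$ admissible, and let $U$ be an $R[X]$-module on which $X$ acts injectively. We define $\cB_c(U)=\bigoplus_{p<c}pU$ in the same way, except that the last arrow of $c$ sends an element $pu$ of the last copy to $Xu$ in the first copy. The representations $\cM_v(U)$, $\cM_\xi(U)$ with $\xi$ aperiodic, and $\cB_c(U)$ will be called {\it basic}.

\begin{lem}\label{basic}
A representation with a linear element has a nonzero basic subrepresentation.
\end{lem}
\pf If an element $y\neq0$ is killed by all arrows, then $Ay\cong\cM_v(Ry)$. So suppose there is no such element. Then no $T(y)$ has a maximal path. Hence if $x$ is linear, $T(x)$ is the set of initial parts of an infinite path $\xi$, and $T(y)=T(x)$ whenever $y\neq0$ and $T(y)\subseteq T(x)$.

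If $\xi$ is aperiodic, put $U=Rx$. Every $p\leq\xi$ is injective on $U$. Given finitely many such $p$, a long initial part of the tail $\xi/p$ is injective on $pU$ and kills the other $p'U$. So the sum of the $pU$ is direct and $Ax\cong\cM_\xi(U)$.

If $\xi$ is not aperiodic, we replace $x$ by some $px$ so that $\xi=c^\infty$, where $c$ is any prescribed rotation of the primitive cycle. Put $U=\sum_iRc^ix$, with $X$ acting as $c$. Again every $p\le\xi$ is injective on $U$. The tails $\xi/p$ with $p<c$ are distinct, so the same argument gives $Ax\cong\cB_c(U)$. \fin

\begin{thm}\label{list}
Let $R$ be any ring and suppose that $(Q,I)$ has no ladder. Up to isomorphism, each indecomposable injective representation occurs exactly once among the injective envelopes of the following, and all these envelopes are indecomposable:
\begin{enumerate}
\item[i)] $\cM_v(U)$, for a vertex $v$ and an indecomposable injective $R$-module $U$;
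\item[ii)] $\cM_\xi(U)$, for an aperiodic admissible infinite path $\xi$ up to equivalence and an indecomposable injective $R$-module $U$;
\item[iii)] $\cB_c(U)$, for a primitive cycle $c$ up to rotation with $c^\infty$ admissible, and an indecomposable injective $R[X]$-module $U$ on which $X$ acts injectively.
\end{enumerate}
\end{thm}
\pf Let $\cL$ be $\cM_\xi(U)$ with $\xi$ aperiodic, or $\cB_c(U)$ with $\xi=c^\infty$. If $y=\sum pu_p$ is an element of $\cL$ and $u_p\neq0$, then $ry=rpu_p\neq0$ for every long initial part $r$ of $\xi/p$. This has two consequences.

(a) Every nonzero subrepresentation meets all but finitely many of the copies $pU$ in the first case, and meets every copy in the second.

(b) The copy $pU$ consists of the elements $y$ at its vertex such that all paths in $T(y)$ are initial parts of $\xi/p$.

By (a), $\cL$ is uniform if and only if $U$ is, and an essential submodule of $U$ gives an essential subrepresentation. Also $\cM_{\xi/p}(U)$ is essential in $\cM_\xi(U)$, so the envelope depends only on the class of $\xi$. By (a) and (b), a nonzero subrepresentation of $\cL$ determines the class of $\xi$ and, when $U$ is uniform, the envelope of $U$. The corresponding statements for $\cM_v(U)$ are clear. So the envelopes in the list are indecomposable and pairwise nonisomorphic.

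Now let $\cX$ be an indecomposable injective representation and let $x$ be a separated element. Suppose that $p,q\in T(x)$ are incomparable. Since $\cX$ is uniform there is an element
$$0\neq y=\sum_\alpha\rho_\alpha\,\alpha px=\sum_\beta\rho'_\beta\,\beta qx,$$
where the $\alpha,\beta$ are paths and $\rho_\alpha,\rho'_\beta\in R$. Apply Lemma \ref{paths} $i)$ to $y$ and the elements $\alpha px$, $\beta qx$. As $ry\neq0$, there are $\alpha$ and $\beta$ with $T(ry)\subseteq T(r\alpha px)\cap T(r\beta qx)$. This contradicts the choice of $x$, so $x$ is linear.

By Lemma \ref{basic}, $\cX$ is the envelope of a basic representation, whose module $U$ must be uniform. We may replace $U$ by its injective envelope, on which $X$ still acts injectively in case $iii)$. \fin

A tree has no two distinct parallel paths, so Theorem \ref{list} contains \cite[Theorem 3.2]{EEG}. Over a field we can describe the remaining injective representations as well.

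\begin{thm}\label{all}
Suppose that $R=k$ and that $(Q,I)$ has no ladder. Every nonzero representation has a square-free subrepresentation of the form $\cM_T(k)$, or of the form $\cB_c(U)$ with $U$ simple. So $A$ is tame, and every injective representation is the envelope of a direct sum of these.
\end{thm}
\pf If there is a linear element, Lemma \ref{basic} gives a uniform subrepresentation of the required form. Indeed a nonzero $k[X]$-module contains a simple module or $k[X]$, and $\cB_c(k[X])\cong\cM_{c^\infty}(k)$.

So suppose there is no linear element, and let $x$ be separated. Let $y\neq0$ be an element and $\Phi$ a finite set of paths from the vertex of $x$ to that of $y$. We claim that there is $r\in T(y)$ such that $r\alpha x\neq0$ for at most one $\alpha\in\Phi$. Choose $r$ by Lemma \ref{paths} $i)$, and suppose $r\alpha x\neq0\neq r\beta x$ with $\alpha\neq\beta$. By Lemma \ref{paths} $ii)$ there is $r'\in T(ry)$ such that $r'r\alpha$ and $r'r\beta$ are incomparable. But $T(r'ry)\subseteq T(r'r\alpha x)\cap T(r'r\beta x)$, a contradiction.

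Taking $y=\alpha x$ with $\alpha\in\Phi$, the claim shows that the elements $\alpha x$, $\alpha\in T(x)$, are linearly independent. So $Ax\cong\cM_{T(x)}(k)$. Finally let $y,y'$ be nonzero elements of $Ax$ which correspond under an isomorphism of subrepresentations, so that $T(y)=T(y')$. By the claim, $ry$ and $ry'$ are nonzero scalar multiples of the same $r\alpha x$ for some $r$. So the two subrepresentations meet, and $Ax$ is square-free. \fin

This gives a test for injectivity. For an admissible path $p$ ending at $w$, let $\cX_p$ be the set of $y\in\cX(w)$ such that $ry=0$ whenever $rp$ is not admissible.

\begin{cor}
Suppose that $(Q,I)$ has no ladder and that all its admissible infinite paths are aperiodic. A representation $\cX$ over $k$ is injective if and only if the map
$$\cX(v)\longrightarrow\prod_{p\in\Omega}\cX_p,\qquad x\mapsto(px)_p,$$
is surjective for every vertex $v$ and every set $\Omega$ of pairwise incomparable admissible paths with source $v$.
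\end{cor}
\pf We have $\cX_p\cong\Hom_A(Ap,\cX)$, and the sum of the $Ap$ is direct in the projective module $Av$. So the condition says that $\Ext^1_A(Av/\bigoplus_{p\in\Omega}Ap,\cX)=0$, and it is necessary. These quotients include every $\cM_T(k)$: take for $\Omega$ the minimal admissible paths from $v$ which are not in $T$. By Theorem \ref{all} every representation is the union of a continuous well-ordered chain with factors $\cM_T(k)$. By Eklof's lemma \cite[Lemma 6.2]{GT}, the vanishing of $\Ext^1_A(-,\cX)$ passes from the factors to the union. \fin

When $I$ is empty and $\Omega$ is the set of arrows leaving $v$, this is the local condition of \cite[Proposition 2.1]{EEG}.

\section{Central operators on injective modules}\label{central}

From now on $A$ is any algebra, and $A^1$ is $A$ with an identity adjoined. Let $E$ be an injective module and $S=\End_A(E)$. The actions of $A^1$ and $S$ commute, so the operators $af$ with $a\in A^1$ and $f\in S$ form a monoid, which we denote by $\Sigma$. It need not be closed under addition.

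\begin{defn}
We say that $E$ is {\it halvable} if $E\neq0$ and for each $0\neq n\in E$ there are $a_1,a_2\in A^1$, $f_1,f_2\in S$ and $0\ne n'\in E$ such that
\begin{equation}\label{units}
a_if_{i'}n=\delta_{ii'}n'\quad\mbox{for all }i,i'.
\end{equation}
\end{defn}

By repeating the operation we get (\ref{units}) with any finite number of indices. Our first aim is to produce a halvable module.

\begin{lem}\label{exchange}
Let $N\neq0$ and $m\geq1$. If $N^{m+1}$ is a subquotient of $L^m$, then $N'\oplus N'$ is a subquotient of $L$ for some nonzero $N'\subseteq N$.
\end{lem}
\pf We use induction on $m$, the case $m=1$ being trivial. For $m>1$ there is a submodule $D\subseteq N^{m+1}$ such that $D$ is a subquotient of $L$ and $N^{m+1}/D$ is a subquotient of $L^{m-1}$. Choose a maximal set $J$ of coordinates such that $D\cap N_0^J=0$ for some nonzero $N_0\subseteq N$. If $|J|\geq m$, then $N_0^m$ embeds in $N^{m+1}/D$ and the induction hypothesis applies.

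Otherwise take two coordinates $i\neq i'$ outside $J$. By maximality, the projection $N_1\subseteq N_0$ of $D\cap N_0^{J\cup\{i\}}$ to the coordinate $i$ is nonzero. So is the projection $N_2\subseteq N_1$ of $D\cap N_1^{J\cup\{i'\}}$ to the coordinate $i'$. The projection of $D$ to the two coordinates $i,i'$ then contains $N_2\oplus N_2$. \fin

\begin{prop}\label{exists}
Suppose there are nonzero finitely generated modules $N_j$ and monomorphisms $\iota_j:N_{j+1}\oplus N_{j+1}\to N_j$ for all $j\geq0$. Then $A$ has a halvable injective module.
\end{prop}
\pf Call a family of submodules $N'_j\subseteq N_j$ compatible if $\iota_j^{-1}(N_j')=N'_{j+1}\oplus N'_{j+1}$ for all $j$, and proper if $N_j'\neq N_j$ for all $j$. As the $N_j$ are finitely generated, there is a maximal proper compatible family. After factoring it out, we may suppose that the only proper compatible family is zero. Put $E=E(N_0)$.

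It is enough to verify (\ref{units}) for $0\neq n\in N_0$. For a module $N$, let $\mathfrak t(N)$ be the largest submodule which is a subquotient of a direct sum of copies of $An$. Then $\mathfrak t$ commutes with finite direct sums, and $\mathfrak t(N')=N'\cap\mathfrak t(N)$ for $N'\subseteq N$. So the $\mathfrak t(N_j)$ form a nonzero compatible family, and $\mathfrak t(N_j)=N_j$ for some $j$. Hence $N_j$ is a subquotient of $(An)^m$ for some $m$.

Now $N_j$ contains $N_{j+m}^{m+1}$, and $N_{j+m}$ embeds in $E$. By Lemma \ref{exchange} there are a nonzero $N'\subseteq E$, a submodule $L\subseteq An$ and an epimorphism $L\to N'\oplus N'$. Extend its two components to $f_1,f_2\in S$. Take $0\neq n'\in N'$, and let $a_1n,a_2n\in L$ be preimages of $(n',0)$ and $(0,n')$. \fin

\begin{defn}
Let $0\neq n\in E$. A {\it central operator at} $n$ is a map $z:\Sigma n\to E$ such that $z(\sigma y)=\sigma z(y)$ for all $\sigma\in\Sigma$ and $y\in\Sigma n$. We denote by $Z(n)$ the vector space of these maps.
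\end{defn}

Such a map is determined by $zn$. An element $u\in E$ has the form $zn$ if and only if $\sigma n=\tau n$ implies $\sigma u=\tau u$, for $\sigma,\tau\in\Sigma$. If $y\in\Sigma n$, the annihilator of $y$ in $A^1$ kills $zy$, so $zy\in Sy$ by injectivity. Moreover $z$ is linear on $Sy$, since $z(fy)=f(zy)$. It follows that $Z(n)$ is a $k$-algebra under composition and that $Sy$ is a $Z(n)$-module for every $y\in\Sigma n$. For $0\neq n'\in\Sigma n$, restriction is a homomorphism of algebras $Z(n)\to Z(n')$.

A subspace $W\subseteq Z(n)$ will be called {\it rigid} if $zn'\neq0$ whenever $0\neq z\in W$ and $0\neq n'\in\Sigma n$. Every restriction map is then injective on $W$ and has rigid image. A rigid subalgebra has no zero divisors.

We will use the following fact. If $N$ is essential in $N'$ and $Y\neq0$ is a finite dimensional subspace of $N'$, then
\begin{equation}\label{ess}
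0\neq aY\subseteq N\quad\mbox{for some }a\in A^1.
\end{equation}
This holds because $N^d$ is essential in $(N')^d$, where $d=\dim Y$.

\begin{lem}\label{comm}
Let $W\subseteq Z(n)$ be a finite dimensional subspace containing $1$. There are $f\in S$ and $0\neq n'\in Afn$ such that $Wn'\subseteq Afn$ and the restriction of $W$ generates a rigid commutative subalgebra of $Z(n')$.
\end{lem}
\pf Let $e\in S$ be a projection onto an injective envelope of $An$. Since $e(zn)=z(en)=zn$, we have $Wn\subseteq eE$. By (\ref{ess}) there is $a$ with $0\neq aWn\subseteq An$. Put $n_1=an$, so that $n_1\neq0$ and $Wn_1\subseteq An$.

Let $z,z'\in W$ and write $zn=hn$ and $z'n_1=bn$, with $h\in S$ and $b\in A^1$. Then $zn_1=hn_1$, and
$$zz'n_1=z(bn)=bhn=h(z'n_1)=z'(hn_1)=z'zn_1.$$
So the restriction of $W$ generates a commutative, hence noetherian, subalgebra $C$ of $Z(n_1)$. Choose $n'=a'fn_1\neq0$ so that the kernel of $C\to Z(n')$ is maximal. The image of $C$ is then rigid, and $Wn'=a'fWn_1\subseteq Afn$. \fin

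The next lemma is the compression step. It is here that halvability forces operators to be central.

\begin{lem}\label{excise}
Let $E$ be halvable, let $0\neq n\in E$ and let $Y\subseteq E$ be a finite dimensional subspace. There are $f\in S$ and $0\neq n'\in Afn$ such that either $fY=0$, or there are $a\in A^1$ and a nonzero linear map $\zeta:Y\to Z(n')$ with rigid image such that $afy=\zeta(y)n'$ for all $y\in Y$.
\end{lem}
\pf Let $e$ be a projection onto an injective envelope of $An$. If $eY=0$, take $f=e$ and $n'=n$. Otherwise choose $a_0$ with $0\neq a_0eY\subseteq An$. Then choose $bh\in\Sigma$, with $b\in A^1$ and $h\in S$, so that $Y'=bha_0eY$ has the least possible positive dimension. We have $Y'\subseteq Ahn$, and
\begin{equation}\label{min}
\mbox{each operator in }\Sigma\mbox{ is either zero or injective on }Y'.
\end{equation}

Fix $0\neq y_0\in Y'$ and choose $a_i,f_i$ and $n'\neq 0$ with $a_if_{i'}y_0=\delta_{ii'}n'$ for $i,i'=1,2$. By (\ref{min}), $a_1f_2$ and $a_2f_1$ vanish on $Y'$. Given $\sigma_1=b_1h_1$ and $\sigma_2=b_2h_2$ in $\Sigma$, consider
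$$\tau=(b_1a_1-b_2a_2)(h_1f_1+h_2f_2)\in\Sigma.$$
For $y\in Y'$ we get $\tau y=\sigma_1a_1f_1y-\sigma_2a_2f_2y$. If $\sigma_1n'=\sigma_2n'$, then $\tau y_0=0$, and so $\tau Y'=0$. The case $\sigma_1=\sigma_2=1$ shows that $a_1f_1=a_2f_2$ on $Y'$. The general case now shows that $\sigma_1n'=\sigma_2n'$ implies $\sigma_1(a_1f_1y)=\sigma_2(a_1f_1y)$.

Hence $a_1f_1y=z_yn'$ for a unique $z_y\in Z(n')$, which depends linearly on $y\in Y'$. If $\sigma n'\neq0$, then $\sigma a_1f_1$ is injective on $Y'$ by (\ref{min}), so $z_y(\sigma n')\neq0$ for $y\neq0$. Thus the $z_y$ form a nonzero rigid subspace. We take $f=f_1he$ and $a=a_1ba_0$. \fin

For a vector space $M$ we let $\Sigma$ act on $M\otimes E$ through the second factor. If $u=\sum m_\nu\otimes z_\nu\in M\otimes Z(n)$ and $y\in\Sigma n$, we put
$$u\cdot y=\sum m_\nu\otimes z_\nu y\in M\otimes E.$$
Then $\sigma(u\cdot y)=u\cdot\sigma y$ for $\sigma\in\Sigma$. The point of the following result is that its choices do not depend on $M$.

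\begin{prop}\label{triang}
Let $E$, $n$ and $Y$ be as in Lemma \ref{excise}. There are $f\in S$, $0\neq n'\in Afn$ and finitely many finite dimensional rigid subspaces $W^l\subseteq Z(n')$ with the following property. For every vector space $M$ and every $g\in M\otimes Y$ with $fg\neq0$, there are $a\in A^1$, an index $l$ and $0\neq u\in M\otimes W^l$ such that $afg=u\cdot n'$.
\end{prop}
\pf We use induction on $\dim Y$ and apply Lemma \ref{excise}. If $fY=0$ there is nothing more to prove. Otherwise put $Y_1=\Ker\zeta$. The induction hypothesis for $n'$ and $fY_1$ gives $f'\in S$, an element $n''=bf'n'\neq0$ and subspaces of $Z(n'')$. We take $f'f$, $n''$ and these subspaces, together with the restriction of $\zeta(Y)$.

Let $g\in M\otimes Y$ with $f'fg\neq0$. If $g\in M\otimes Y_1$, the induction hypothesis applies to $fg$. If not, then $u=(1\otimes\zeta)g\neq0$ and $baf'fg=u\cdot n''$. The restriction of $u$ is nonzero by rigidity. \fin

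\section{The dichotomy}\label{dich}

Until the end of Proposition \ref{embedding} we suppose that $A$ has countable dimension and that $E$ is a halvable injective module. Let $A_0\subseteq A_1\subseteq\cdots$ be finite dimensional subspaces with union $A^1$. Fix $0\neq n_0\in E$, and put $V_0=kn_0$ and $W_0=k\subseteq Z(n_0)$.

\begin{lem}\label{seq}
There are elements $0\ne n_{j+1}\in\Sigma n_j$, finite dimensional subspaces $W_{j+1}\subseteq Z(n_{j+1})$ and endomorphisms $f_{j,0},\dots,f_{j,j}\in S$, for all $j\geq0$, such that the following hold, where $V_{j+1}=\sum_if_{j,i}V_j$.
\begin{enumerate}
\item[i)] $W_{j+1}$ contains the restrictions of all products of two elements of $W_j$, and it generates a rigid commutative subalgebra $C_{j+1}$ of $Z(n_{j+1})$.
\item[ii)] For $i\leq j$ and $z\in W_{j+1}$ there is $a\in A^1$ with $af_{j,i'}n_j=\delta_{ii'}zn_{j+1}$ for all $i'$.
\item[iii)] Let $M$ be a vector space and $g\in M\otimes A_jV_j$. Either $f_{j,i}g=0$ for all $i$, or there are $a\in A^1$ and $0\neq u\in M\otimes W_{j+1}$ with $af_{j,i}g=\delta_{i0}\,u\cdot n_{j+1}$ for all $i$.
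\end{enumerate}
\end{lem}
\pf Suppose $n_j$, $W_j$ and $V_j$ are given, with $1\in W_j$. Proposition \ref{triang} for $n_j$ and $A_jV_j$ gives $f$, $n'$ and subspaces $W^l$. Let $W\subseteq Z(n')$ be spanned by the $W^l$ and the restrictions of the products of two elements of $W_j$. Lemma \ref{comm} gives $f'$ and $n''=bf'n'\neq0$ with $Wn''\subseteq Af'fn_j$. Finally choose $a_i$, $h_i$ and $n_{j+1}\neq0$ with $a_ih_{i'}n''=\delta_{ii'}n_{j+1}$ for $0\leq i,i'\leq j$. Put $f_{j,i}=h_if'f$, and let $W_{j+1}$ be the restriction of $W$.

Then $i)$ holds. For $ii)$, write $zn''=b'f'fn_j$ and take $a=a_ib'$. For $iii)$ we may suppose $fg\neq0$, so that $b''fg=u\cdot n'$ with $0\neq u\in M\otimes W^l$. Take $a=a_0bb''$. The restriction of $u$ is nonzero because $W^l$ is rigid. \fin

By rigidity the restriction maps $k=C_0\to C_1\to\cdots$ are injective, and we regard them as inclusions. Their union $C$ is a commutative domain, and $C=\bigcup_jW_j$ by $i)$. Let $K$ be its field of fractions.

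Put $H_j=AV_j$. By $ii)$ and induction, $W_jn_j\subseteq H_j$. For an $F$-module $M$ let $GM$ be the direct limit of the $A$-modules $M\otimes H_j$ along the maps
$$\theta_j(m\otimes y)=\sum_{i=0}^jX_im\otimes f_{j,i}y.$$
Then $GM\cong P\otimes_FM$, where $P=GF$ is a direct limit of free right $F$-modules. For $u\in M\otimes W_j$ we denote by $[u]_j\in GM$ the class of $u\cdot n_j$. So for each $u\in M_C$ the element $[u]_j$ is defined for all large $j$. Given a submodule $L\subseteq GM$, we put
$$L^\flat=\{u\in M_C:\ [u]_j\in L\mbox{ for all large }j\}.$$

\begin{lem}\label{germs}
Let $L\subseteq GM$ be a submodule and $u\in M\otimes W_j$.
\begin{enumerate}
\item[i)] $L^\flat$ is an $F_C$-submodule of $M_C$, and it contains $u$ if $[u]_j\in L$.
\item[ii)] If $u\neq0$, then $[u]_j\neq0$.
\item[iii)] If $L\neq0$, then $L^\flat\neq0$. Consequently, if $L^\flat$ is essential, so is $L$.
\item[iv)] $(A[u]_j)^\flat\subseteq F_Ku$ in $M_K$.
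\end{enumerate}
\end{lem}
\pf $i)$ For $i\leq j$ and $z\in W_j$, the element $a$ of Lemma \ref{seq} $ii)$ satisfies
$$\theta_j\big(a(u\cdot n_j)\big)=(zX_iu)\cdot n_{j+1}.$$
So $[zX_iu]_{j+1}\in A[u]_j$, which gives $i)$. Repeating this with $z=1$ and $i=0$, we find for each $j'\geq j$ an element $a\in A^1$ such that
\begin{equation}\label{push}
a\,\theta_{j'-1}\cdots\theta_j(u\cdot n_j)=u\cdot n_{j'}.
\end{equation}

$ii)$ If $[u]_j=0$, then $u\cdot n_{j'}=0$ for some $j'$ by (\ref{push}). Since $z\mapsto zn_{j'}$ is injective on $C_{j'}$, we get $u=0$.

$iii)$ Each $\theta_j$ maps $M\otimes A_dV_j$ into $M\otimes A_dV_{j+1}$. So a nonzero element of $L$ is represented by some $g\in M\otimes A_jV_j$ with $j$ large, and $\theta_jg\neq0$. Lemma \ref{seq} $iii)$ gives $a\theta_jg=u'\cdot n_{j+1}$ with $u'\neq0$, and then $u'\in L^\flat$. The last assertion follows from $ii)$ and the equality $(L\cap L')^\flat=L^\flat\cap L'^\flat$.

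$iv)$ Let $u'\in(A[u]_j)^\flat$. An equality between a class of $u'$ and a multiple of $[u]_j$ holds in $M\otimes H_{j'}$ for some $j'\geq j$. Multiplying it as in (\ref{push}), we obtain
\begin{equation}\label{rel}
u'\cdot n_{j'}=\sum_w(\omega_wu)\cdot(f_wan_j),
\end{equation}
a finite sum with $\omega_w\in F$, $f_w\in S$ and a single $a\in A^1$. The right hand side lies in $M\otimes V$, where $V=San_j$ is a $C_j$-module. So if $W'$ is the least subspace of $C_{j'}$ with $u'\in M\otimes W'$, then $C_jW'n_{j'}\subseteq V$.

The map $C_jW'n_{j'}\to K$ given by $zn_{j'}\mapsto z$ is well defined and $C_j$-linear. Since $K$ is a vector space over the field of fractions of $C_j$, it is an injective $C_j$-module. So this map extends to a $C_j$-linear map $\phi:V\to K$. Applying $1\otimes\phi$ to (\ref{rel}) gives $u'=\sum_w\phi(f_wan_j)\,\omega_wu\in F_Ku$. \fin

\begin{prop}\label{embedding}
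The algebra $A$ is wild. It is strictly wild if, for every $n\neq0$, each $z\in Z(n)$ acts as a scalar on some nonzero element of $\Sigma n$.
\end{prop}
\pf By clearing denominators we identify $\Sp_{F_K}(M_K,N_K)$ with $\Sp_{F_C}(M_C,N_C)$. Let $\varphi:L\to GN$ be a homomorphism with $L$ essential in $GM$, and let $\Gamma\subseteq G(M\oplus N)$ be its graph. By Lemma \ref{germs} $ii)$, $\Gamma^\flat$ is the graph of an $F_C$-linear map $\varphi^\flat$ from a submodule of $M_C$ to $N_C$. Explicitly, $\varphi^\flat u=v$ if and only if $\varphi[u]_j=[v]_j$ for all large $j$.

We check that the domain of $\varphi^\flat$ is essential. Let $0\neq u\in M\otimes W_j$, so that $L\cap A[u]_j\neq0$. Apply Lemma \ref{germs} $iii)$ to the graph of the restriction of $\varphi$ to this submodule. We get $u'\neq0$ in the domain of $\varphi^\flat$, and $u'\in F_Ku$ by Lemma \ref{germs} $iv)$. A nonzero $C$-multiple of $u'$ then lies in $F_Cu$.

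So $\varphi\mapsto\varphi^\flat$ induces a map $\Sp_A(GM,GN)\to\Sp_{F_C}(M_C,N_C)$. The explicit description shows that it is linear and preserves composition and identities. If $\varphi^\flat$ vanishes on an essential submodule, then $(\Ker\varphi)^\flat$ is essential, and so is $\Ker\varphi$. Hence the map is injective.

To see that it is surjective, let $\psi$ be a homomorphism into $N_C$ from an essential submodule of $M_C$. We may suppose that this submodule has the form $\bigoplus_\lambda F_Cu_\lambda$. For each $\lambda$ choose $j_\lambda$ large and put
$$\Gamma_\lambda=A\,[(u_\lambda,\psi u_\lambda)]_{j_\lambda}\subseteq GM\oplus GN.$$
We claim that the map $\bigoplus_\lambda\Gamma_\lambda\to GM$ which adds the first components is injective. Otherwise its kernel meets a finite subsum, which we regard as a submodule of $G((M\oplus N)^d)$. By Lemma \ref{germs} there is then a nonzero finite family $(u'_\lambda,v'_\lambda)$ with
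$$\sum_\lambda u'_\lambda=0\qquad\mbox{and}\qquad(u'_\lambda,v'_\lambda)\in F_K(u_\lambda,\psi u_\lambda).$$
The modules $F_Ku_\lambda$ are independent, so all $u'_\lambda=0$. As $\psi$ extends to an $F_K$-linear map on their sum, all $v'_\lambda=0$ as well. This contradiction proves the claim.

Therefore $\sum_\lambda\Gamma_\lambda$ is the graph of a homomorphism $\varphi:L\to GN$. The module $L^\flat$ contains every $u_\lambda$, so $L$ is essential, and $\varphi^\flat$ extends $\psi$.

Finally, under the last hypothesis each $z\in C_j$ is a scalar, because $C_j$ is rigid. So $K=k$. \fin

\begin{thm}\label{main}
Let $A$ be an algebra of countable dimension over a field. The following are equivalent:
\begin{enumerate}
\item[i)] $A$ is not tame.
\item[ii)] There are nonzero finitely generated modules $N_0,N_1,\dots$ such that $N_{j+1}\oplus N_{j+1}$ embeds in $N_j$ for every $j$.
\item[iii)] $A$ is wild.
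\end{enumerate}
So every countable quiver with relations is either tame or wild, and not both.
\end{thm}
\pf If a nonzero module has no nonzero square-free submodule, we can choose the $N_j$ successively among its cyclic submodules. So $i)$ implies $ii)$. Propositions \ref{exists} and \ref{embedding} show that $ii)$ implies $iii)$, and Proposition \ref{conseq} shows that $iii)$ implies $i)$. \fin

\remk The field $K$ cannot be omitted in general. For instance $\mathbb{Q}(i)\langle X_1,X_2\rangle$ is a wild $\mathbb{Q}$-algebra. It is not strictly wild over $\mathbb{Q}$, since all its nonzero rings $\Sp(M,M)$ contain $\mathbb{Q}(i)$.
\medskip

For monomial relations we can remove both the field extension and the countability.

\begin{thm}\label{monomial}
Let $Q$ be any quiver and $I$ any set of paths of positive length. If $(Q,I)$ has no ladder, then $kQ/(I)$ is tame, and its injective modules are described by Theorems \ref{list} and \ref{all}. If $(Q,I)$ has a ladder, then $kQ/(I)$ is strictly wild.
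\end{thm}
\pf Only the last assertion remains. Passing to a quotient algebra, we may suppose that $Q$ consists of the countably many vertices and arrows which occur in the ladder. Let $T$ be the tree of all initial parts of the products $\ell_j\cdots\ell_0$. Put $H=\cM_T(k)$ and $E=E(H)$. We regard $T$ as a basis of $H$. For $\alpha\in T$ we have $A\alpha\cong\cM_{T(\alpha)}(k)$, and $T(\alpha)$ is not totally ordered.

We claim that for each finite dimensional subspace $0\neq Y\subseteq E$ there is $\sigma\in\Sigma$ such that $\sigma Y$ is spanned by one member of $T$. By (\ref{ess}), and after multiplying by a vertex, we may suppose $Y\subseteq H(w)$ for some vertex $w$. Let $\alpha,\beta_1,\dots,\beta_m$ be the paths which occur in the elements of $Y$. Using Lemma \ref{paths} $ii)$ once for each $\beta_i$, we find $r\in T(\alpha)$ such that $r\alpha$ is incomparable with every $r\beta_i$. Then $Ar\alpha\cap\sum_iAr\beta_i=0$ in $H$. So some $f\in S$ fixes $r\alpha$ and kills the $r\beta_i$, and $rfY=kr\alpha$.

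Let $0\neq n\in E$. By the claim, $\Sigma n$ contains a member of $T$, and so it contains a product $\pi=\ell_{j-1}\cdots\ell_0$. Since $p_i$ and $q_i$ are incomparable for each $i$, we have $Ap_j\pi\cap Aq_j\pi=0$ and $T(p_j\pi)=T(q_j\pi)$. Thus $A\pi$ contains the direct sum of two isomorphic modules generated by $p_j\pi$ and $q_j\pi$. This gives (\ref{units}) for $\pi$, and hence for $n$. So $E$ is halvable.

If $z\in Z(n)$, apply the claim to $Y=kn+kzn$. Then $\sigma Y$ has dimension one and is spanned by $\sigma n$ and $z(\sigma n)$. So $\sigma n\neq0$ and $z$ acts on it as a scalar. Now Proposition \ref{embedding} applies. \fin

\begin{ex}
{\rm Let $Q$ have vertices $0,1,2,\dots$ and two arrows $a_j,b_j:j\to j+1$ for each $j$. It has no cycles and only finitely many paths between any two vertices, yet it is strictly wild. Taking for $M$ a finitely generated commutative domain, regarded as an $F$-module, we see that every finitely generated field extension of $k$ is the residue field of the endomorphism ring of an indecomposable injective representation of $Q$.}
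\end{ex}

\begin{ex}
{\rm Impose on the same quiver the relations $a_{j+1}b_j=0$. Of two distinct parallel admissible paths, one ends with an arrow $b_j$, and after it there is no further choice. So there is no ladder. Over $k$ there is one indecomposable injective representation for each vertex, and there are exactly two others, given by the paths $\cdots a_1a_0$ and $\cdots b_1b_0$.}
\end{ex}

\section{Applications: wild rings and pure-injective modules}\label{appl}

Condition $ii)$ of Theorem \ref{main} is often easy to test. In the first three corollaries the algebras have an identity.

\begin{cor}
Let $A$ have countable dimension. If $A^{m+1}$ embeds in $A^m$ as a left module for some $m\geq1$, and $A\ne0$, then $A$ is wild. In particular this holds if $A$ is a domain which is not left Ore, or the group algebra of a countable nonamenable group.
\end{cor}
\pf Iterating the embedding we embed $A^{2m}$ in $A^m$, so we can take $N_j=A^m$ for all $j$. For a domain which is not left Ore one has $m=1$. The group algebra of a nonamenable group over any field admits such an embedding for some $m$ by Bartholdi's theorem \cite{Bar}. \fin

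Matlis' classification for commutative rings fails as badly as it can once there are infinitely many variables.

\begin{cor}
The commutative polynomial algebra over $k$ in countably infinitely many variables is wild.
\end{cor}
\pf Name the variables $Y_i,Z_i$ for $i\geq0$, and let $N_j$ be the quotient by the ideals $(Y_i,Z_i)$ for $i<j$ and $(Y_i,Z_i)^2$ for $i\geq j$. Then $N_j$ contains $Y_jN_j\oplus Z_jN_j\cong N_{j+1}\oplus N_{j+1}$. \fin

For regular algebras the dichotomy takes the same form as for $C^*$-algebras.

\begin{cor}
A von Neumann regular algebra $A$ of countable dimension is tame if each of its prime factor rings has a minimal left ideal, and it is wild otherwise.
\end{cor}
\pf Suppose first that $A$ is prime with zero socle. Each nonzero left ideal contains $Ae_1\oplus Ae_2$ for nonzero orthogonal idempotents $e_1,e_2$. If $0\neq a\in e_1Ae_2$, the projective module $Aa\subseteq Ae_2$ is an image of $Ae_1$, so it embeds in both summands. Hence $A$ is not tame. By Theorem \ref{main}, an algebra of countable dimension with such a factor ring is wild.

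Conversely, let $N_j$ be as in Theorem \ref{main}. As they are finitely generated, there is an ideal $\mathfrak p$ which is maximal subject to $\mathfrak pN_j\neq N_j$ for all $j$. All modules over $A$ are flat, so $\mathfrak aN'=N'\cap\mathfrak aN$ for every ideal $\mathfrak a$ and all $N'\subseteq N$. Hence an ideal $\mathfrak a$ strictly containing $\mathfrak p$ satisfies $\mathfrak aN_j=N_j$ for all large $j$, and it follows that $\mathfrak p$ is prime. Moreover the modules $N_j/\mathfrak pN_j$ still satisfy condition $ii)$ of the theorem. If $A/\mathfrak p$ had nonzero socle, they would be semisimple for large $j$, and so of finite length. This is impossible, since the length is at least halved at each step. \fin

Finally we obtain a dichotomy for pure-injective modules. It applies in particular to all finite dimensional algebras over a countable field.

\begin{cor}
Let $k$ be countable and let $\Lambda$ be a countable $k$-algebra with identity. Exactly one of the following holds.
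\begin{enumerate}
\item[i)] Every nonzero pure-injective $\Lambda$-module has a nonzero direct summand which has no summand of the form $N\oplus N$ with $N\neq0$.
\item[ii)] There are a field extension $K$ of $k$ and pure-injective $\Lambda$-modules $N_M$, one for each $F$-module $M$, such that $N_M\cong N_{M'}$ if and only if $E(M_K)\cong E(M'_K)$, and such that $N_M$ and $E(M_K)$ have isomorphic endomorphism rings modulo their radicals.
\end{enumerate}
\end{cor}
\pf The functor $N\mapsto-\otimes_\Lambda N$ is an equivalence between the pure-injective left $\Lambda$-modules and the injective objects in the category of additive functors from finitely presented right $\Lambda$-modules to abelian groups \cite[Section 12.1]{Pre}. The latter is the category of modules over a countable algebra $A$ with enough idempotents. Condition $i)$ says that $A$ is tame. If it fails, $A$ is wild, and we let $N_M$ correspond to $E(P\otimes_FM)$. Conversely, $ii)$ with $M=F$ contradicts $i)$, as in the proof of Proposition \ref{conseq}. \fin

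\begin{thebibliography}{99}
\bibitem{AR} P. Ara and K.M. Rangaswamy. {\sl Finitely presented simple modules over Leavitt path algebras.} J. Algebra {\bf 417} (2014), 333--352.
\bibitem{Bar} L. Bartholdi. {\sl Amenability of groups is characterized by Myhill's theorem.} With an appendix by D. Kielak. J. Eur. Math. Soc. {\bf 21} (2019), 3191--3197.
\bibitem{Chen} X.-W. Chen. {\sl Irreducible representations of Leavitt path algebras.} Forum Math. {\bf 27} (2015), 549--574.
\bibitem{Dro} Yu.A. Drozd. {\sl Tame and wild matrix problems.} Lecture Notes in Math. {\bf 832}, Springer, 1980, 242--258.
\bibitem{EEG} E. Enochs, S. Estrada and J.R. Garc\'{\i}a Rozas. {\sl Injective representations of infinite quivers. Applications.} arXiv:math/0702793.
\bibitem{EEO} E. Enochs, S. Estrada and S. \"Ozdemir. {\sl Transfinite tree quivers and their representations.} arXiv:1201.2294.
\bibitem{Eph} M. Ephrem. {\sl Characterizing liminal and type I graph $C^*$-algebras.} J. Operator Theory {\bf 52} (2004), 303--323.
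\bibitem{GO} P. Gabriel and U. Oberst. {\sl Spektralkategorien und regul\"are Ringe im von-Neumannschen Sinn.} Math. Z. {\bf 92} (1966), 389--395.
\bibitem{Gli} J. Glimm. {\sl Type I $C^*$-algebras.} Ann. of Math. {\bf 73} (1961), 572--612.
\bibitem{GT} R. G\"obel and J. Trlifaj. {\sl Approximations and endomorphism algebras of modules.} 2nd ed., de Gruyter, Berlin, 2012.
\bibitem{GB} K.R. Goodearl and A.K. Boyle. {\sl Dimension theory for nonsingular injective modules.} Mem. Amer. Math. Soc. {\bf 177} (1976).
\bibitem{Jiao} P. Jiao. {\sl Injective objects in the category of finitely presented representations of an interval finite quiver.} arXiv:1811.10183.
\bibitem{Mar} W.S. Martindale III. {\sl Prime rings satisfying a generalized polynomial identity.} J. Algebra {\bf 12} (1969), 576--584.
\bibitem{Mat} E. Matlis. {\sl Injective modules over Noetherian rings.} Pacific J. Math. {\bf 8} (1958), 511--528.
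\bibitem{Pre} M. Prest. {\sl Purity, spectra and localisation.} Cambridge University Press, 2009.
\bibitem{Roos} J.-E. Roos. {\sl Locally distributive spectral categories and strongly regular rings.} Lecture Notes in Math. {\bf 47}, Springer, 1967, 156--181.
\bibitem{Rump} W. Rump. {\sl Injective tree representations.} J. Pure Appl. Algebra {\bf 217} (2013), 132--136.
\bibitem{Ste} B. Stenstr\"om. {\sl Rings of quotients.} Springer, 1975.
\bibitem{Zie} M. Ziegler. {\sl Model theory of modules.} Ann. Pure Appl. Logic {\bf 26} (1984), 149--213.
\end{thebibliography}
\end{document}
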